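\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\Bes}{\dot B^0_{\infty,1}}
\newcommand{\nrm}[1]{\Vert#1\Vert}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title[Euler equations with $W^{d,1}$ vorticity]{A short proof of global well-posedness for the Euler equations with vorticity in $W^{d,1}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Danchin and Jeong showed that $W^{d,1}(\R^d)$ regularity of the vorticity persists for all time, for planar Euler flows and for axisymmetric flows without swirl. We give a short proof that covers both cases. Under axial symmetry, the derivatives of the stretching term obey the same pointwise bounds as a transport commutator. A single $L^1$ commutator estimate then gives propagation of regularity, existence and continuous dependence on the data. The global Lipschitz bound is proved directly from Cauchy's formula. In three dimensions our growth rates are weaker than those stated by Danchin and Jeong, whose derivation omits a term.
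\end{abstract}

\maketitle

\section{Introduction}

The vorticity of an incompressible Euler flow in $\R^d$, $d=2,3$, satisfies
\begin{equation}\label{eq:V}
\partial_t\omega+\cL_u\omega=0,\qquad u=\cK\omega,
\qquad\text{where}\quad
\cL_vf:=\begin{cases}v\cdot\nabla f&\text{if }d=2,\\
v\cdot\nabla f-f\cdot\nabla v&\text{if }d=3.\end{cases}
\end{equation}
Here $\omega$ is a scalar if $d=2$ and a divergence-free vector field if $d=3$. The Biot--Savart operator $\cK$ is $\nabla^\perp\Delta^{-1}$ in the first case and $\curl(-\Delta)^{-1}$ in the second.

\subsection{Well-posedness and ill-posedness in critical spaces}
Smooth decaying solutions are global in the plane \cite{W}, and also in $\R^3$ if they are axisymmetric without swirl \cite{UY}. At critical regularity, where the velocity scales like a Lipschitz function, the answer depends on the space. Bourgain and Li \cite{BL} proved strong ill-posedness for vorticity in $W^{d/p,p}$, $1<p<\infty$. In critical Besov spaces with summability index $1$, global well-posedness is due to Vishik \cite{V} and Hmidi--Keraani \cite{HK} in the plane, and to Abidi, Hmidi and Keraani \cite{AHK} in the axisymmetric case.

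\subsection{The endpoint space \texorpdfstring{$W^{d,1}$}{W(d,1)}}
A vorticity in $W^{d,1}$ generates a Lipschitz velocity. The difficulty with this space is that $L^1$ is not preserved by singular integrals, and its bounded sets are not weakly compact. Cozzi and Harrison \cite{CH} obtained local solutions in $W^{2,1}(\R^2)$, which are global if the data are also Dini continuous. Danchin and Jeong \cite{DJ} removed that assumption and treated axisymmetric data in $W^{3,1}(\R^3)$.

The proof in \cite{DJ} builds on the local theory of \cite{CH} and the global results of \cite{V,AHK,D}. In three dimensions it estimates the derivatives of the vorticity one at a time in cylindrical coordinates, and refers to the equi-integrability method of \cite{CH} for the passage to the limit. Our proof needs none of this. It uses only the local existence of smooth solutions and the classical inequalities listed in the Appendix.

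\subsection{Main results}
We write $\nrm{\cdot}_p$ and $\nrm{\cdot}_{p,1}$ for the norms of $L^p$ and of the Lorentz space $L^{p,1}$. In both theorems $C$ is a universal constant. Uniqueness holds among all solutions, symmetric or not, with $\omega,\nabla\omega\in L^\infty_{loc}(\R_+;L^{d,1})$, a class that contains $\cC(\R_+;W^{d,1})$.

\begin{thm}\label{thm:2}
For every $\omega_0\in W^{2,1}(\R^2)$, equation \eqref{eq:V} has a unique global solution $\omega\in\cC(\R_+;W^{2,1})$. It satisfies $\omega\in\cC(\R_+;\Bes)$ and $\nabla\omega\in\cC(\R_+;L^{2,1})$. With $B:=\nrm{\omega_0}_{\Bes}$, we have for all $t\ge0$
\begin{gather*}
\nrm{\omega(t)}_{\Bes}\le CBe^{CBt},\\
\nrm{\nabla\omega(t)}_{2,1}\le\nrm{\nabla\omega_0}_{2,1}\exp(e^{CBt}-1),\qquad
\nrm{\nabla^2\omega(t)}_{1}\le\nrm{\nabla^2\omega_0}_{1}\exp(e^{CBt}-1).
\end{gather*}
For each $T>0$, the map $\omega_0\mapsto\omega$ is continuous from $W^{2,1}$ to $\cC([0,T];W^{2,1})$.
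\end{thm}

In $\R^3$ we use cylindrical coordinates $(r,\theta,z)$ and set $x^\perp:=(-x_2,x_1,0)=r\mathbf e^\theta$. The vorticity of an axisymmetric flow without swirl has the form
\begin{equation}\label{eq:axi}
\omega=\omega^\theta(r,z)\,\mathbf e^\theta=\alpha\,x^\perp,\qquad \alpha:=\omega^\theta/r .
\end{equation}

\begin{thm}\label{thm:3}
For every $\omega_0\in W^{3,1}(\R^3)$ of the form \eqref{eq:axi}, equation \eqref{eq:V} has a unique global solution $\omega\in\cC(\R_+;W^{3,1})$. It keeps the form \eqref{eq:axi}, the norm $A:=\nrm{\alpha(t)}_{3,1}$ is finite and constant, and
\[
\omega\in\cC(\R_+;\Bes),\qquad\nabla\omega\in\cC(\R_+;L^{3,1}),\qquad\nabla^2\omega\in\cC(\R_+;L^{3/2,1}).
\]
With $B:=\nrm{\omega_0}_{\Bes}$ and $\tau(t):=\int_0^te^{CAs}\,ds$, we have for all $t\ge0$
\begin{gather*}
\nrm{\omega(t)}_{\Bes}\le CBe^{CAt+CB\tau(t)},\qquad
\nrm{\nabla\omega(t)}_{3,1}\le\nrm{\nabla\omega_0}_{3,1}\exp(e^{CB\tau(t)}-1),\\
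C^{-1}\nrm{\nabla^2\omega(t)}_{3/2,1}\le\nrm{\nabla^3\omega(t)}_1\le\nrm{\nabla^3\omega_0}_1\exp(e^{CB\tau(t)}-1).
\end{gather*}
For each $T>0$, the map $\omega_0\mapsto\omega$ is continuous from such data to $\cC([0,T];W^{3,1})$.
\end{thm}

These theorems contain all the existence, uniqueness, regularity and conservation statements of \cite[Theorems 1.1 and 1.2]{DJ}, and add continuous dependence. The growth bounds differ from those printed there. In the plane we correct a constant. In three dimensions \emph{we do not obtain the rates stated in} \cite{DJ}. Both points are explained in Section~\ref{s:rem}.

Let us describe the strategy. After $k$ differentiations, the only term of \eqref{eq:V} that contains $k+1$ derivatives of $u$ is $\omega\cdot\nabla\nabla^ku$. For a vorticity of the form \eqref{eq:axi}, the operator $\omega\cdot\nabla$ is $\alpha$ times the generator of rotations, and this generator costs no derivative on an axisymmetric field. Hence
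\[
|\omega\cdot\nabla\nabla^ku|\lesssim|\nabla\omega|\,|\nabla^ku| ,
\]
and the planar proof applies in $\R^3$, in Cartesian coordinates.

The other ideas are adapted from earlier work. Our commutator estimate is an $L^1$ version of the classical ones of Moser and Kato--Ponce \cite{KP}; the resulting a priori bound for $k=d=2$ is in \cite{CH}. The Lipschitz bound is that of \cite{V,AHK}, and we transport each dyadic block separately as in \cite{HK,AHK}. We replace the paraproduct estimates of \cite{AHK} by two explicit formulas for the transported blocks. The solution is constructed by the method of Bona and Smith \cite{BS}.

\subsection{Further remarks and open problems}\label{s:rem}

\subsubsection*{The planar rates}
In \cite[Theorem 1.1]{DJ} the exponent $e^{CBt}-1$ is divided by $B$. Theorem~\ref{thm:2} implies that version when $B\le1$, and that version cannot hold for all $B$. Indeed, applying it to $\lambda\omega(\lambda t,x)$ and letting $\lambda\to\infty$ would give $\nrm{\nabla^2\omega(t)}_1\le\nrm{\nabla^2\omega_0}_1$ for every solution. To see that this fails, we use an oscillating perturbation in the spirit of \cite{K}. Take a datum in $C_c^\infty$ whose time-one flow $X$ is not an isometry, and add $n^{-3/2}\chi(x)\sin(n\xi\cdot x)$ with $\chi\in C_c^\infty$ and $|\xi|=1$. These data are bounded in $C^{1,1/2}$ and converge uniformly, so their flows converge in $C^2$. By the chain rule, $\nrm{\nabla^2\omega(1)}_1/\nrm{\nabla^2\omega_0}_1$ tends to $\int|\chi|\,|(DX)^{-T}\xi|^2/\int|\chi|$, which exceeds $1$ for suitable $\chi$ and $\xi$.

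\subsubsection*{The axisymmetric rates}
The last sentence of \cite[Theorem 1.2]{DJ} asserts exponential growth at most for $\nrm{\omega}_{\Bes}$ and $\nrm{\nabla\omega}_{3,1}$, and double exponential growth at most for $\nrm{\nabla^2\omega}_{3/2,1}$ and $\nrm{\nabla^3\omega}_1$. Our bounds are double exponential for the first norm and triple exponential for the others, in line with \cite{AHK}.

All four rates in \cite{DJ} rest on the equation for $\nabla^\perp\omega^\theta$ in Section 3.1 of that paper. With $\nabla=(\partial_r,\partial_z)$, this equation should read
\[
(\partial_t+u\cdot\nabla)\nabla^\perp\omega^\theta
=\nabla^\perp\Bigl(\frac{u^r}r\,\omega^\theta\Bigr)
-(\nabla^\perp u^r)\,\partial_r\omega^\theta-(\nabla^\perp u^z)\,\partial_z\omega^\theta .
\]
The last two terms are missing in \cite{DJ}, and it is their absence that lets Gr\"onwall's lemma close with the constant rate $CA$. Restoring them brings in $\nrm{\nabla u}_\infty$, which $A$ does not control. For example, if $\omega^\theta=\phi(r-R,z)$ with $\phi\in C_c^\infty$, then $\nrm{\nabla u}_\infty\gtrsim\nrm{\phi}_\infty$, while $A\to0$ as $R\to\infty$. We therefore regard those rates as open, and we neither prove nor disprove them. By \eqref{eq:vishik} and \eqref{eq:prop} below, all but the one for $\nrm{\nabla\omega}_{3,1}$ hold for any solution for which $\int_0^t\nrm{\nabla u}_\infty$ grows at most exponentially.

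\subsubsection*{The velocity}
We never estimate $\nabla^{d+1}u$ in $L^1$. This is essential: Ban, Guo and Zhang \cite{BGZ} have shown that the problem is strongly ill-posed for velocities in $W^{3,1}(\R^2)$.

\subsection*{Organization of the paper}
Section~\ref{s:2} proves Theorem~\ref{thm:2} by an argument in which the dimension matters in only two inequalities. Section~\ref{s:3} proves these two inequalities for axisymmetric flows. The Appendix collects the standard estimates.

\section{The two-dimensional case}\label{s:2}

We keep the letter $d$ throughout, so that this section can be reread with $d=3$. Call \emph{admissible} every scalar function if $d=2$, and every field of the form \eqref{eq:axi} if $d=3$. Let $\cD$ be the space of admissible elements of $C_c^\infty$.

For $\omega_0\in\cD$, equation \eqref{eq:V} has a unique smooth, compactly supported solution on a maximal interval $[0,T^*)$. Moreover, if $T^*<\infty$, then
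\[
V(t):=\int_0^t\nrm{\nabla u(s)}_\infty\,ds
\]
tends to infinity as $t\to T^*$; see \cite[Chapters 3 and 4]{MB}. Let $X_t$ be the flow of $u$ and $Y_t$ its inverse. Both preserve volume, and $\nrm{DY_t}_\infty\le e^{V(t)}$. Cauchy's formula states that $\omega(t)=S_t\omega_0$, where
\[
S_tf:=f\circ Y_t\quad(d=2),\qquad S_tf:=(DX_t\,f)\circ Y_t\quad(d=3).
\]
In both cases $S_t$ is the pull-back of $2$-forms by $Y_t$. Since pull-back commutes with the exterior derivative, every smooth vector field $w$ satisfies
\begin{equation}\label{eq:weber}
S_t\curl w=\curl\bigl((DY_t)^T\,w\circ Y_t\bigr).
\end{equation}
Finally, we set $R_k(v,f):=\nabla^k\cL_vf-v\cdot\nabla\nabla^kf$.

Here are the two inequalities that depend on the dimension. The first is that for admissible Schwartz functions $f$,
\begin{equation}\label{eq:I}
\nrm{S_tf}_\infty\le M(t)\nrm f_\infty,\qquad
\nrm{\nabla S_tf}_\infty\lesssim M(t)e^{V(t)}\nrm{\nabla f}_\infty,\qquad M(t):=e^{CAt}.
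\end{equation}
The second is that for $f,g\in\cD$, $v=\cK g$ and $k\ge1$,
\begin{equation}\label{eq:II}
|R_k(v,f)|\le C_k\sum_{j=1}^k|\nabla^jv|\,|\nabla^{k+1-j}f| .
\end{equation}
In the plane we put $A:=0$, so that $M=1$ and $\tau(t):=\int_0^tM=t$. Then \eqref{eq:I} is the chain rule and \eqref{eq:II} is the Leibniz rule.

\subsection{The Lipschitz bound}

\begin{prop}\label{p:lip}
If $\omega_0\in\cD$, then $T^*=\infty$ and
\begin{equation}\label{eq:vishik}
\nrm{\omega(t)}_{\Bes}\le CB\,M(t)\bigl(1+V(t)\bigr),\qquad 1+V(t)\le e^{CB\tau(t)} .
\end{equation}
\end{prop}

\begin{proof}
The blocks $f_q:=\dot\Delta_q\omega_0$ are admissible. With $b_q:=\nrm{f_q}_\infty$, we have $\sum_qb_q=B$ and $\omega(t)=\sum_qS_tf_q$, with uniform convergence. By Bernstein's inequalities, $\nrm{\nabla f_q}_\infty\lesssim2^qb_q$, and $f_q=\curl\cK f_q$ with $\nrm{\cK f_q}_\infty\lesssim2^{-q}b_q$. So \eqref{eq:I} and \eqref{eq:weber} give three bounds:
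\[
\nrm{\dot\Delta_jS_tf_q}_\infty\lesssim
\begin{cases}
\nrm{S_tf_q}_\infty\le Mb_q,\\
2^{-j}\nrm{\nabla S_tf_q}_\infty\lesssim Me^V2^{q-j}b_q,\\
2^{j}\nrm{DY_t}_\infty\nrm{\cK f_q}_\infty\lesssim e^V2^{j-q}b_q .
\end{cases}
\]
Thus $\nrm{\dot\Delta_jS_tf_q}_\infty\lesssim Mb_q\min(1,e^V2^{-|j-q|})$. The sum over $j$ is at most $CMb_q(1+V)$, and summing over $q$ gives the first inequality. By \eqref{eq:emb}, it implies $V'\le CBM(1+V)$. This yields the second inequality, and hence $T^*=\infty$.
\end{proof}

\subsection{Propagation of \texorpdfstring{$W^{k,1}$}{W(k,1)} regularity}

\begin{prop}\label{p:com}
For $f,g\in\cD$, $v=\cK g$ and $k\ge0$,
\[
\nrm{R_k(v,f)}_1\le C_k\bigl(\nrm{\nabla v}_\infty\nrm{\nabla^kf}_1+\nrm f_\infty\nrm{\nabla^kg}_1\bigr).
\]
\end{prop}

\begin{proof}
For $k=0$, we have $|R_0(v,f)|\le|\nabla v||f|$. For $k\ge1$ we use \eqref{eq:II}, where the term $j=1$ is already of the required form. If $2\le j\le k$, then $\sigma:=(j-1)/k$ lies in $(0,1)$. The H\"older, Calder\'on--Zygmund and Gagliardo--Nirenberg inequalities \eqref{eq:CZ}, \eqref{eq:GN} give
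\begin{align*}
\bigl\Vert|\nabla^jv|\,|\nabla^{k+1-j}f|\bigr\Vert_1
&\lesssim\nrm{\nabla^{j-1}g}_{1/\sigma}\,\nrm{\nabla^{k+1-j}f}_{1/(1-\sigma)}\\
&\lesssim\bigl(\nrm g_\infty\nrm{\nabla^kf}_1\bigr)^{1-\sigma}\bigl(\nrm f_\infty\nrm{\nabla^kg}_1\bigr)^{\sigma}.
\end{align*}
We conclude by Young's inequality, since $|g|=|\curl v|\lesssim|\nabla v|$.
\end{proof}

For $\omega_0\in\cD$, differentiating \eqref{eq:V} gives $(\partial_t+u\cdot\nabla)\nabla^k\omega=-R_k(u,\omega)$. By Proposition~\ref{p:com}, the right-hand side has $L^1$ norm at most $C_k\nrm{\nabla u}_\infty\nrm{\nabla^k\omega}_1$. By \eqref{eq:II}, we also have $|R_1(u,\omega)|\lesssim|\nabla u||\nabla\omega|$. The transport estimate \eqref{eq:tr} and Gr\"onwall's lemma therefore yield
\begin{equation}\label{eq:prop}
\nrm{\nabla^k\omega(t)}_1\le\nrm{\nabla^k\omega_0}_1\,e^{C_kV(t)}\quad(k\ge0),\qquad
\nrm{\nabla\omega(t)}_{d,1}\le\nrm{\nabla\omega_0}_{d,1}\,e^{CV(t)} .
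\end{equation}
Since $C(e^s-1)\le e^{Cs}-1$ for $C\ge1$ and $s\ge0$, the bounds \eqref{eq:vishik} and \eqref{eq:prop} give the estimates of Theorem~\ref{thm:2} for data in $\cD$.

\subsection{Well-posedness in \texorpdfstring{$W^{d,1}$}{W(d,1)}}\label{s:wp}

If $\omega$ and $\tilde\omega$ are two solutions, then $\delta:=\omega-\tilde\omega$ and $w:=\cK\delta$ satisfy
\begin{equation}\label{eq:diff}
\partial_t\delta+\cL_u\delta=-\cL_w\tilde\omega .
\end{equation}

\subsubsection*{Uniqueness}
Assume only that $\omega$, $\tilde\omega$ and their gradients are in $L^\infty_{loc}(\R_+;L^{d,1})$. By \eqref{eq:diff}, \eqref{eq:CZ} and Proposition~\ref{p:emb},
\begin{align*}
\nrm{(\partial_t+u\cdot\nabla)\delta}_{d,1}
&\le\nrm{\nabla u}_\infty\nrm\delta_{d,1}+\nrm w_\infty\nrm{\nabla\tilde\omega}_{d,1}+\nrm{\tilde\omega}_\infty\nrm{\nabla w}_{d,1}\\
&\lesssim\bigl(\nrm{\nabla\omega}_{d,1}+\nrm{\nabla\tilde\omega}_{d,1}\bigr)\nrm\delta_{d,1}.
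\end{align*}
Uniqueness follows, since \eqref{eq:tr} and Gr\"onwall's lemma give
\begin{equation}\label{eq:low}
\nrm{w(t)}_\infty\lesssim\nrm{\delta(t)}_{d,1}\le\nrm{\delta_0}_{d,1}
\exp\Bigl(C\int_0^t\bigl(\nrm{\nabla\omega}_{d,1}+\nrm{\nabla\tilde\omega}_{d,1}\bigr)ds\Bigr).
\end{equation}

\subsubsection*{Stability}
Now let $\omega_0,\tilde\omega_0\in\cD$ have $W^{d,1}$ norms at most $N$, so that $A,B\lesssim N$ for both solutions. Denote by $C_*$ constants depending only on $N$ and $T$. By \eqref{eq:vishik} and \eqref{eq:prop}, on $[0,T]$ both solutions are bounded by $C_*$ in $W^{d,1}$, and $\nrm{\tilde\omega(t)}_{W^{d+1,1}}\le C_*\nrm{\tilde\omega_0}_{W^{d+1,1}}$. For $0\le k\le d$, equation \eqref{eq:diff} gives
\[
(\partial_t+u\cdot\nabla)\nabla^k\delta=-R_k(u,\delta)-R_k(w,\tilde\omega)-w\cdot\nabla\nabla^k\tilde\omega .
\]
By Proposition~\ref{p:com}, \eqref{eq:sob} and \eqref{eq:emb}, the first two terms have $L^1$ norm at most $C_*\nrm\delta_{W^{d,1}}$. By \eqref{eq:low}, the last one has $L^1$ norm at most $C_*\nrm{\delta_0}_{d,1}\nrm{\tilde\omega_0}_{W^{d+1,1}}$. Hence
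\begin{equation}\label{eq:stab}
\sup_{[0,T]}\nrm{\omega-\tilde\omega}_{W^{d,1}}\le C_*\,E(\omega_0,\tilde\omega_0),\qquad
E(f,g):=\nrm{f-g}_{W^{d,1}}+\nrm{f-g}_{d,1}\nrm g_{W^{d+1,1}} .
\end{equation}

\subsubsection*{Existence and continuity}
Let $\omega_0\in W^{d,1}$ be admissible. We claim that
\begin{equation}\label{eq:inf}
\inf_{g\in\cD}E(\omega_0,g)=0 .
\end{equation}
Let $g_\ep:=\rho_\ep*\omega_0$, where $\rho$ is a radial mollifier. Then $g_\ep\to\omega_0$ in $W^{d,1}$, and by \eqref{eq:sob},
\[
\nrm{\omega_0-g_\ep}_{d,1}\lesssim\nrm{\nabla^{d-1}(\omega_0-g_\ep)}_1\lesssim\ep\nrm{\nabla^d\omega_0}_1 .
\]
Moreover $\ep\nrm{g_\ep}_{W^{d+1,1}}\to0$, because the operators $\ep\rho_\ep*$ are uniformly bounded from $W^{d,1}$ to $W^{d+1,1}$ and tend to zero on the dense subspace $C_c^\infty$. So $E(\omega_0,g_\ep)\to0$. Radial cut-offs approximate each $g_\ep$ in $W^{d+1,1}$ by elements of $\cD$, which proves \eqref{eq:inf}.

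Take any sequence $\omega_0^n\in\cD$ converging to $\omega_0$ in $W^{d,1}$, and let $\omega^n$ be the corresponding solutions. For $g\in\cD$ with $E(\omega_0,g)\le1$, we compare $\omega^n$ and $\omega^m$ with the solution starting from $g$. By \eqref{eq:stab},
\[
\limsup_{n,m\to\infty}\ \sup_{[0,T]}\nrm{\omega^n-\omega^m}_{W^{d,1}}\le2C_*E(\omega_0,g),
\]
with $C_*$ independent of $g$. By \eqref{eq:inf}, the sequence $(\omega^n)$ converges in $\cC([0,T];W^{d,1})$ for every $T$. As this holds for every approximating sequence, the solution map extends continuously from $\cD$ to all admissible data in $W^{d,1}$.

The velocities converge in $\cC([0,T];W^{1,\infty})$, so the limit solves \eqref{eq:V}. By \eqref{eq:sob} and \eqref{eq:emb}, every norm in the statement is dominated by that of $W^{d,1}$. Continuity in time in these norms follows, and the estimates pass to the limit. This proves Theorem~\ref{thm:2}.\qed

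\section{The axisymmetric case without swirl}\label{s:3}

Let $d=3$. A field $f$ is admissible if and only if $f(Qx)=(\det Q)\,Qf(x)$ for every orthogonal matrix $Q$ that fixes $(0,0,1)$. Admissibility is therefore preserved by radial convolutions, by radial cut-offs and, by uniqueness, by the smooth Euler evolution. Admissible fields are divergence free, and their velocities $v=\cK f$ satisfy $v(Qx)=Qv(x)$. It remains to prove \eqref{eq:II} and \eqref{eq:I}.

\subsection{The stretching term}

\begin{lem}\label{l:rot}
Let $f=a\,x^\perp$ be smooth and admissible, and let $v$ be a smooth vector field that commutes with the rotations about the vertical axis. Then, off the axis and for $k\ge0$,
\[
|a|\le|\nabla f|,\qquad r|\nabla a|\le3|\nabla f|,\qquad
|f\cdot\nabla\nabla^kv|\le C_k|\nabla f|\,|\nabla^kv| .
\]
\end{lem}

\begin{proof}
Differentiating the symmetry of $v$ with respect to the angle gives
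\begin{equation}\label{eq:rot}
x^\perp\cdot\nabla v=v^\perp .
\end{equation}
The same identity holds for $f$, so $r|a|=|f^\perp|\le r|\nabla f|$. The second bound follows from $x^\perp\partial_ia=\partial_if-a\,\partial_ix^\perp$. Next, apply $\nabla^k$ to \eqref{eq:rot}. Since $x^\perp$ is linear in $x$, the commutator $[\nabla^k,x^\perp\cdot\nabla]$ has constant coefficients and is homogeneous of order $k$. Thus $|x^\perp\cdot\nabla\nabla^kv|\le C_k|\nabla^kv|$, and we multiply by $|a|\le|\nabla f|$.
\end{proof}

In the Leibniz expansion of $R_k(v,f)$, the only term that is not of the form displayed in \eqref{eq:II} is $f\cdot\nabla\nabla^kv$. Lemma~\ref{l:rot} bounds it by the term $j=k$, and \eqref{eq:II} follows.

\subsection{The flow}
The flow $X_t$ commutes with rotations, so \eqref{eq:rot} gives $DX_t(y)\,y^\perp=X_t(y)^\perp$. For admissible $f=a\,x^\perp$, this means that
\begin{equation}\label{eq:S}
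S_tf=(a\circ Y_t)\,x^\perp .
\end{equation}
In particular $\alpha(t)=\alpha_0\circ Y_t$, so $\nrm{\alpha(t)}_{3,1}$ is equal to the constant $A\le\nrm{\nabla\omega_0}_{3,1}$. The next bound is known \cite{SY,D}; we include a proof.

\begin{lem}\label{l:ur}
If $\omega=\alpha\,x^\perp\in\cD$ and $u=\cK\omega$, then $|u^r|\le Cr\nrm\alpha_{3,1}$.
\end{lem}

\begin{proof}
We may take $x=(r,0,z)$. Put $p:=|x-y|$ and $q:=|(-r,0,z)-y|$. Since $\alpha$ is even in $y_1$, the Biot--Savart law reads
\[
4\pi u^r(x)=\int_{\R^3}\frac{y_1(z-y_3)}{p^3}\,\alpha(y)\,dy
=\int_{y_1>0}y_1(z-y_3)\Bigl(\frac1{p^3}-\frac1{q^3}\Bigr)\alpha(y)\,dy .
\]
For $y_1>0$ we have $y_1\le q$, $|z-y_3|\le p$ and $p\le q\le p+2r$. Hence
\[
0\le p^{-3}-q^{-3}\le3p^{-3}(1-p/q)\le6r\,p^{-3}q^{-1}.
\]
The last kernel is therefore at most $6r/p^2$ in absolute value, and Proposition~\ref{p:emb} applies.
\end{proof}

Integrating Lemma~\ref{l:ur} along trajectories gives $r\le M(t)\,r\circ Y_t$ with $M(t)=e^{CAt}$. By \eqref{eq:S}, we obtain
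\[
|S_tf|\le M\,|f|\circ Y_t,\qquad
|\nabla S_tf|\le\sqrt2\,|a|\circ Y_t+Me^V\bigl(r|\nabla a|\bigr)\circ Y_t .
\]
Together with Lemma~\ref{l:rot}, this proves \eqref{eq:I}.

\subsection{End of the proof}
All of Section~\ref{s:2} now applies with $d=3$. The estimates of Theorem~\ref{thm:3} are \eqref{eq:vishik}, \eqref{eq:prop} and, for $\nabla^2\omega$, the embedding \eqref{eq:sob}. Finally, the approximations of Section~\ref{s:wp} satisfy $|\alpha^n-\alpha^m|\le|\nabla(\omega^n-\omega^m)|$ by Lemma~\ref{l:rot}. So $\alpha^n\to\alpha$ in $\cC([0,T];L^{3,1})$, and $\nrm{\alpha(t)}_{3,1}$ is finite and constant.\qed

\appendix
\section{Lorentz and Besov spaces}

For $1\le p<\infty$, the quantity $\nrm f_{p,1}:=p\int_0^\infty|\{|f|>s\}|^{1/p}\,ds$ is a rearrangement-invariant norm, and $L^{1,1}=L^1$. We set $\nrm f_{\Bes}:=\sum_{j\in\mathbb Z}\nrm{\dot\Delta_jf}_\infty$, where the $\dot\Delta_j$ are homogeneous Littlewood--Paley blocks with radial kernels \cite{BCD}. We use four classical facts.

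\smallskip
\noindent\emph{Sobolev's inequality} \cite{T}. For $1\le p<d$ and $1/p^*=1/p-1/d$, one has $\nrm f_{p^*,1}\lesssim\nrm{\nabla f}_{p,1}$ on $C_c^\infty$. By iteration and density, every $f\in W^{d,1}$ satisfies
\begin{equation}\label{eq:sob}
\nrm f_{d,1}\lesssim\nrm{\nabla^{d-1}f}_1,\qquad
\nrm{\nabla^kf}_{d/k,1}\lesssim\nrm{\nabla^df}_1\quad(1\le k<d).
\end{equation}

\noindent\emph{The Calder\'on--Zygmund inequality}, with its Lorentz version obtained by real interpolation:
\begin{equation}\label{eq:CZ}
\nrm{\nabla\cK f}_p\lesssim\nrm f_p,\qquad\nrm{\nabla\cK f}_{p,1}\lesssim\nrm f_{p,1}\qquad(1<p<\infty).
\end{equation}

\noindent\emph{The Gagliardo--Nirenberg inequality} \cite{N,FFRS}. For $f\in C_c^\infty$ and integers $0<i<k$,
\begin{equation}\label{eq:GN}
\nrm{\nabla^if}_{k/i}\lesssim\nrm f_\infty^{1-i/k}\,\nrm{\nabla^kf}_1^{i/k}.
\end{equation}

\noindent\emph{The transport estimate.} If $u$ is bounded, Lipschitz and divergence free, integration along its volume-preserving flow gives
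\begin{equation}\label{eq:tr}
\nrm{F(t)}_{p,1}\le\nrm{F(0)}_{p,1}+\int_0^t\nrm{(\partial_s+u\cdot\nabla)F}_{p,1}\,ds\qquad(1\le p<\infty).
\end{equation}

The following embeddings are also standard.

\begin{prop}\label{p:emb}
If $f\in L^{d,1}$, then $\nrm{\cK f}_\infty\lesssim\bigl\Vert|x|^{1-d}*|f|\bigr\Vert_\infty\lesssim\nrm f_{d,1}$. If also $\nabla f\in L^{d,1}$, then
\begin{equation}\label{eq:emb}
\nrm f_\infty+\nrm{\nabla\cK f}_\infty\lesssim\nrm f_{\Bes}\lesssim\nrm{\nabla f}_{d,1}.
\end{equation}
\end{prop}

\begin{proof}
We can write $\dot\Delta_jf=h_j*\nabla f$, where $h_j=2^{(d-1)j}h(2^j\cdot)$ and $h$ is a Schwartz function. For a set $\Omega$ of finite measure,
\[
|x|^{1-d}*\mathbf 1_\Omega\lesssim|\Omega|^{1/d},\qquad
\sum_j\bigl\Vert|h_j|*\mathbf 1_\Omega\bigr\Vert_\infty\lesssim\sum_j\min\bigl(2^{-j},2^{(d-1)j}|\Omega|\bigr)\lesssim|\Omega|^{1/d}.
\]
Take $\Omega=\{|f|>s\}$ in the first bound and $\Omega=\{|\nabla f|>s\}$ in the second, and integrate in $s$. This gives the two estimates by Lorentz norms. The remaining inequality in \eqref{eq:emb} follows from $f=\sum_j\dot\Delta_jf$ and Bernstein's inequality $\nrm{\nabla\cK\dot\Delta_jf}_\infty\lesssim\nrm{\dot\Delta_jf}_\infty$.
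\end{proof}

\end{document}
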